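\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q_n}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\nconn}{\nleftrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\title{Three terms of the percolation critical value\\
on the $n$-cube and $\Z^n$, from a spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the critical value of bond percolation, on
$\Z^n$ and on the $n$-cube, is
$\Omega^{-1}+\Omega^{-2}+\frac72\Omega^{-3}+O(\Omega^{-4})$, where
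$\Omega$ is the degree. The result is due to Hara and Slade for $\Z^n$
and to van der Hofstad and Slade for the cube. Their proofs rest on the
lace expansion, which we do not use. Instead, counting the bonds of a
spanning tree of a cluster gives an exact formula for the expected
cluster size, with one correction term that is needed only to leading
order. The a priori bounds that control this term are proved from
scratch.
\end{abstract}

\section{Main result}

Let $\G$ be the lattice $\Z^n$ or the $n$-cube $\Q=(\Z/2\Z)^n$, with
bonds between nearest neighbours. Its degree $\Omega$ is $2n$ in the first
case and $n$ in the second. Each bond is occupied with probability $p$,
independently of the others. We write $x\conn y$ if an occupied path joins
$x$ to $y$, and $C(x)$ for the set of such $y$. The two-point function and
the expected cluster size are
\[
 \tau_p(x)=\P_p(0\conn x),\qquad
 \chi(p)=\E_p|C(0)|=\sum_x\tau_p(x),
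\]
and we often omit $p$ from the notation. On $\Z^n$, the critical value
$p_c(\Z^n)$ is the threshold for the existence of an infinite cluster. On
$\Q$ it is defined in \cite{BCHSS1,BCHSS3} by the equation
$\chi(p_c(\Q))=\lambda_02^{n/3}$, with $\lambda_0>0$ a small constant.

\begin{theorem}\label{thm}
{\rm (i)} As $n\to\infty$,
\[
 p_c(\Z^n)=\frac1{2n}+\frac1{(2n)^2}+\frac72\,\frac1{(2n)^3}+O(n^{-4}).
\]
{\rm (ii)} Let $c,c'>0$. On $\Q$, every $p$ with
$cn^3\le\chi(p)\le c'n^{-6}2^n$, and in particular $p_c(\Q)$, satisfies
\[
 p=\frac1n+\frac1{n^2}+\frac72\,\frac1{n^3}+O(n^{-4})
\]
as $n\to\infty$, with an implied constant that depends only on $c$ and $c'$.
\end{theorem}

For $\Z^n$, the series was found without error bounds by Gaunt and Ruskin
\cite{GR}, and part (i) was proved by Hara and Slade \cite{HS95}. For $\Q$,
the leading term goes back to Ajtai, Koml\'os and Szemer\'edi \cite{AKS},
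and the error was reduced in \cite{BKL,BCHSS2}. Theorem~\ref{thm} as stated
is due to van der Hofstad and Slade \cite{HS06}. Their proof takes the
convergence of the lace expansion and the infrared bound from
\cite{HS90,BCHSS2}, evaluates three lace expansion coefficients by a case
analysis, and obtains the range of $p$ in (ii) from \cite{HS05}.

The closest work that avoids the lace expansion is by van der Hofstad and
Nachmias \cite{HN}. They prove the upper bound on $p_c(\Q)$ in (ii), and
they ask for such a proof of the asymptotic expansion itself. Eslava,
Penington and Skerman \cite{EPS} study a branching process whose threshold
matches the expansion, and relate it to percolation heuristically. There
are also recent approaches to mean-field behaviour on $\Z^n$ without the
lace expansion. The one in \cite{DMPS} is applied to spread-out
percolation, and the one in \cite{BR} starts from an assumed bound on
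$\tau_p$ at one value of $p$.

Our proof has two new ingredients. An identity for $\chi$
(Lemma~\ref{lem-id}) replaces the lace expansion, and an inequality between
convolution powers of $\tau$ (Lemma~\ref{lem-gain}) replaces the infrared
bound. The other steps adapt classical arguments, which are credited where
they occur and are given in full. We quote only the BK inequality and
Russo's formula \cite[Chapter~2]{Grim}, and the following two facts.
\begin{itemize}
\item[(a)] On $\Z^n$, $\chi(p)<\infty$ for $p<p_c$ \cite{AB,Men}, and
$\chi(p)\to\infty$ as $p\uparrow p_c$ \cite{AN}.
\item[(b)] Let $f:\Q\to\mathbb R$ have mean $\bar f$ and change by at most
$1$ along each bond. For $t\ge0$, each of the sets $\{f\ge\bar f+t\}$ and
$\{f\le\bar f-t\}$ has at most $e^{-2t^2/n}2^n$ elements \cite{McD}.
\end{itemize}
Throughout, $n$ is assumed to be large.

\section{Application of a spanning tree identity}\label{sec-id}

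Give the bonds independent labels $U_b$, uniform on $[0,1]$, and call $b$
\emph{$q$-occupied} if $U_b\le q$. Fix $p$ with $\chi(p)<\infty$. Clusters,
and the unqualified word ``occupied'', refer to this $p$. Fix also a
neighbour $v$ of $0$ and let $e=\{0,v\}$. For $q\le p$, let $J_q$ be the
event that $0$ and $v$ are joined by a $q$-occupied path that does not use
$e$, and put
\[
 L(q)=\E\big[\,|C(0)|\,;\,J_q\big].
\]

\begin{lemma}\label{lem-id}
If $\chi=\chi(p)$ is finite, then
\begin{equation}\label{id}
 \frac1\chi=1-\frac{\Omega p}{1+p}
 +\frac{\Omega}{2\chi}\left(\frac{p(1-p)}{1+p}\,L(p)+\int_0^pL(q)\,dq\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ be the set of occupied bonds $b$ whose endpoints are not joined by
a path of bonds with labels smaller than $U_b$. If the occupied bonds of a
cluster are inserted in increasing order of label, then those in $F$ are
the ones that merge two components. So a cluster with $s$ vertices contains
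$s-1$ bonds of $F$. By translation invariance, and then by symmetry among
the neighbours of $0$,
\[
 \chi-1=\frac12\sum_x\E[\deg_F(x);\,0\conn x]
 =\frac12\,\E\big[\deg_F(0)\,|C(0)|\big]
 =\frac\Omega2\,\E\big[|C(0)|;\,e\in F\big].
\]
Let $\tilde C(x)$ be the cluster of $x$ after $e$ is deleted, and let
$Z=|\tilde C(0)\cup\tilde C(v)|$. The pair $(Z,J_q)$ is independent of
$U_e$. We have $|C(0)|=Z$ if $e$ is occupied, and
$|C(0)|=|\tilde C(0)|=Z$ on $J_q$. Given $U_e=q\le p$, the bond $e$ lies in
$F$ exactly when $J_q$ fails, up to a null event. Therefore
\begin{equation}\label{id1}
 \chi-1=\frac\Omega2\int_0^p\big(\E Z-L(q)\big)\,dq .
\end{equation}
To find $\E Z$, note that $\tilde C(0)$ and $\tilde C(v)$ are equal on
$J_p$ and disjoint otherwise, and condition on the state of $e$. This gives
\[
 \E Z=2\,\E|\tilde C(0)|-L(p),\qquad
 \chi=p\,\E Z+(1-p)\,\E|\tilde C(0)| .
\]
Hence $(1+p)\E Z=2\chi-(1-p)L(p)$. Inserting this in \eqref{id1} and
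dividing by $\chi$ gives \eqref{id}.
\end{proof}

\noindent{\bf Remark.}
The set $F$ is the forest produced by Kruskal's algorithm, whose relation
to percolation is well known \cite{LPS}. The bonds of a cluster that lie
outside a spanning tree are also counted in \cite{FHHH}, in a computation
of $\chi$ for the complete graph.

\medskip
If $L$ is set to $0$, then \eqref{id} is the formula for the regular tree,
with threshold $1/(\Omega-1)$. To guess $L(q)$, observe that about $\Omega$
paths of three steps join $0$ to $v$. Each is $q$-occupied with probability
$q^3$, and each of its four vertices carries a cluster of mean size about
$\chi$. The first of the following three propositions makes this precise.
We write $\tau^{*j}$ for the $j$-fold convolution of $\tau$, and
\[
 T_j=\tau^{*j}(0).
\]

\begin{prop}\label{prop-L}
Suppose that $p\le2/\Omega$, $\chi(p)<\infty$ and $T_4\le K$. Then,
for all $q\le p$,
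\[
 L(q)=\big(4\Omega q^3+O(\Omega^{-3})\big)\chi ,
\]
with an implied constant that depends only on $K$.
\end{prop}

On $\Q$, the function $\chi$ increases continuously and strictly from $1$
to $2^n$, so we may define $p_0$ by
\[
 \chi(p_0)=2^m,\qquad m=\lfloor n/32\rfloor .
\]

\begin{prop}\label{prop-T}
There is an absolute constant $K$ such that $T_4\le K$ whenever
$p\le2/\Omega$ and either $\G=\Q$, $p\le p_0$, or $\G=\Z^n$, $p<p_c$.
\end{prop}

\begin{prop}\label{prop-cube}
On $\Q$, if $n^{-3}\le\eps\le1$, then
$\chi((1+2\eps)p_0)\ge\eps^22^n/1152$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm}]
For $p$ as in Proposition~\ref{prop-T}, we insert
Proposition~\ref{prop-L} into \eqref{id}. The term with $L(p)$ contributes
$2\Omega^2p^4$ and the integral contributes $\frac12\Omega^2p^4$, both up
to $O(\Omega^{-3})$. Thus
\begin{equation}\label{main}
 \frac1{\chi(p)}=1-\frac{\Omega p}{1+p}+\frac52\,\Omega^2p^4+O(\Omega^{-3}).
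\end{equation}
At $p=2/\Omega$ the right side would be negative. So $p_c(\Z^n)$ and $p_0$
are at most $2/\Omega$, and \eqref{main} holds for all $p<p_c(\Z^n)$ on
$\Z^n$ and for all $p\le p_0$ on $\Q$.

Suppose in addition that $\chi(p)\ge c\,\Omega^3$. Then \eqref{main} gives
$(\Omega-1)p=1+\frac52\Omega^2p^4+O(\Omega^{-3})$. In particular
$\Omega p=1+O(\Omega^{-1})$, so $\Omega^2p^4=\Omega^{-2}+O(\Omega^{-3})$ and
\begin{equation}\label{exp}
 p=\frac{1+\frac52\Omega^{-2}+O(\Omega^{-3})}{\Omega-1}
 =\frac1\Omega+\frac1{\Omega^2}+\frac72\,\frac1{\Omega^3}+O(\Omega^{-4}).
\end{equation}
On $\Z^n$, we let $p\uparrow p_c$ and use (a) to obtain (i). On $\Q$, we
have proved (ii) for $p\le p_0$, including $p_0$ itself. Finally, choose
$a\ge1$ with $a^2>1152c'$ and apply Proposition~\ref{prop-cube} with
$\eps=an^{-3}$. It shows that any $p>p_0$ with $\chi(p)\le c'n^{-6}2^n$
satisfies $p\le(1+2\eps)p_0=p_0+O(n^{-4})$.
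\end{proof}

\section{Preliminaries}

Let $D(x)$ be $1/\Omega$ when $x$ is a neighbour of $0$, and zero
elsewhere. Write $\hat f(k)=\sum_xf(x)e^{ik\cdot x}$, where $k$ ranges over
the torus $(\mathbb R/2\pi\Z)^n$ for $\Z^n$ and over $\{0,\pi\}^n$ for
$\Q$. The symbol $\int$, without limits, denotes the average over $k$. Then
$f(0)=\int\hat f$ and $|f(x)|\le\int|\hat f|$. If $f$ takes the same value
at all neighbours of $0$, then $f(v)=\int\hat D\hat f$.

The kernel $\tau(x-y)=\E\sum_C1_C(x)1_C(y)$, with the sum over clusters, is
positive semidefinite. So when $\chi<\infty$ we have
$0\le\hat\tau\le\chi$, as in \cite{AN}, and $T_j=\int\hat\tau^j$.

On both graphs $\hat D(k)=n^{-1}\sum_{j=1}^n\cos k_j$, and the $\cos k_j$
are independent, symmetric and bounded by $1$. When $\hat D^{2i}$ is
expanded, a term has mean zero unless its $2i$ indices can be matched in
equal pairs. There are at most $(2i-1)!!\,n^i\le i^in^i$ terms with such a
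matching. This gives the first of the bounds
\begin{equation}\label{rw}
 \int\hat D^{2i}\le(i/n)^i,\qquad
 \int|\hat D|^i\hat\tau^2\le(i/n)^{i/2}\,T_4^{1/2}\qquad(i\ge1),
\end{equation}
and the second follows by Cauchy--Schwarz.

Let $E_\ell(x)$ be the event that $0$ is joined to $x$ by an occupied
self-avoiding path of at least $\ell$ steps. The next lemma is a form of
the tree-graph inequality of \cite{AN}.

\begin{lemma}\label{lem-bk}
For $\ell\ge0$,
\begin{align}
 \P(E_\ell(x))&\le(p\Omega)^\ell(D^{*\ell}*\tau)(x),\label{bk1}\\
 \E\big[|C(0)|;E_\ell(x)\big]
 &\le(\ell+1)(p\Omega)^\ell\,\chi\,(D^{*\ell}*\tau^{*2})(x).\label{bk2}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{bk1}, sum over the first $\ell$ steps of the path and apply BK.
For \eqref{bk2}, let $\gamma$ be a path as in $E_\ell(x)$ and let
$y\in C(0)$. Follow an occupied path from $y$ to $0$ until it first meets
$\gamma$, say at $z$. For some $0\le i\le\ell$, the vertex $z$ cuts
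$\gamma$ into parts with at least $i$ and at least $\ell-i$ steps. The
three paths meeting at $z$ share no bond. By BK, the left side of
\eqref{bk2} is at most
$\sum_{i,z,y}\P(E_i(z))\P(E_{\ell-i}(x-z))\tau(y-z)$. Now sum over $y$ and
use \eqref{bk1}.
\end{proof}

\section{Proofs of Propositions~\ref{prop-L}--\ref{prop-cube}}

\subsection{Expansion for $L$}

We prove Proposition~\ref{prop-L}. For a set $S$ of vertices, let
$C(S)=\bigcup_{x\in S}C(x)$. Let $\gamma$ be a connected graph with $r$
bonds and vertex set $S\ni0$. If $\gamma$ is $q$-occupied, then
$C(0)=C(S)$. Since $C(S)$ does not depend on the labels of the bonds of
$\gamma$,
\begin{equation}\label{glue}
 \E\big[|C(0)|;\,\gamma\text{ is $q$-occupied}\big]
 =q^r\,\E|C(S)|\le q^r|S|\chi .
\end{equation}
A connection from $0$ to $x\ne0$ consists of one bond or of at least two
steps. By \eqref{glue} with $q=p$, \eqref{bk2} and \eqref{rw},
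\[
 \E|C(0)\cap C(x)|=\E\big[|C(0)|;0\conn x\big]
 \le2p\chi+12\chi\int\hat D^2\hat\tau^2=O(\Omega^{-1})\chi .
\]
By inclusion--exclusion, every set $S$ of four vertices therefore has
\begin{equation}\label{four}
 \E|C(S)|=(4+O(\Omega^{-1}))\chi .
\end{equation}

The self-avoiding paths of three steps from $0$ to $v$ are
$(0,u,u+v,v)$, where $u\ne\pm v$ is a neighbour of $0$. There are
$\Omega-1$ of them on $\Q$ and $\Omega-2$ on $\Z^n$, and no two share a
bond. Let $X$ be the number that are $q$-occupied. As $\G$ is bipartite,
any other self-avoiding path from $0$ to $v$, except $e$, has at least five
steps. Hence
\[
 X-\binom X2\le1_{J_q}\le X+1_{E_5(v)} .
\]
We multiply by $|C(0)|$ and take expectations. By \eqref{glue},
\eqref{four}, \eqref{bk2} and \eqref{rw},
\begin{align*}
 \E\big[|C(0)|\,X\big]
 &=(\Omega+O(1))\,q^3\,(4+O(\Omega^{-1}))\chi
  =(4\Omega q^3+O(\Omega^{-3}))\chi,\\
 \E\Big[|C(0)|\tbinom X2\Big]&\le\Omega^2q^6\cdot6\chi=O(\Omega^{-4})\chi,\\
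 \E\big[|C(0)|;E_5(v)\big]&\le6\cdot2^5\chi\int\hat D^6\hat\tau^2
  =O(\Omega^{-3})\chi .
\end{align*}
In the last line the sixth factor of $\hat D$ comes from
$f(v)=\int\hat D\hat f$. This proves the proposition.\qed

\subsection{Bound on $T_4$}

We prove Proposition~\ref{prop-T}, first for the cube and then for the
lattice.

\begin{proof}[Proof for $\Q$]
We treat short and long connections separately, as is done in \cite{HN}.
By \eqref{bk1} and $p\Omega\le2$,
\[
 \tau\le\sum_{i=0}^{m-1}2^iD^{*i}+2^mD^{*m}*\tau .
\]
For $f\ge0$, the quantity $\|\hat f\|_4^4=\int|\hat f|^4=\sum_x(f*f)(x)^2$
is increasing in $f$. By \eqref{rw},
$\|\hat D^i\|_4\le(2i/n)^{i/2}\le4^{-i}$ for $1\le i\le m$. Since
$\hat\tau\le\chi\le2^m$, the triangle inequality gives
\[
 T_4^{1/4}=\|\hat\tau\|_4\le\sum_{i=0}^{m-1}2^{-i}+2^{-m}\chi\le3.\qedhere
\]
\end{proof}

For the rest of this subsection, $\G=\Z^n$ and $p<p_c$. We need two lemmas.
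The first is the argument of Aizenman and Newman \cite{AN}. Let
$\nabla=\tau^{*3}(v)$, and let primes denote derivatives in $p$.

\begin{lemma}\label{lem-diff}
For $j\ge1$, we have $T_j'\le j\Omega T_{j+1}$ and
$\chi'\ge(1-\nabla)\Omega\chi^2$.
\end{lemma}

\begin{proof}
By Russo's formula, $\tau'(x)$ is the sum, over directed bonds $(u,w)$, of
the probability that $0\conn u$, $w\conn x$ and $u\nconn w$ after $\{u,w\}$
is deleted. By BK,
\begin{equation}\label{russo}
 0\le\tau'\le\Omega\,\tau*D*\tau .
\end{equation}
(To justify the formula on $\Z^n$, integrate it in $p$ in a finite box and
let the box grow. Since clusters are finite, the probabilities converge to
limits that are continuous in $p$, and \eqref{russo} provides domination.
This also shows that $p\mapsto\tau_p\in\ell^1$ is continuously
differentiable.) It follows that
\[
 T_j'=j\,(\tau'*\tau^{*(j-1)})(0)\le j\Omega\int\hat D\hat\tau^{j+1}
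 \le j\Omega T_{j+1}.
\]

For $\chi'$, keep only the configurations in which $\{u,w\}$ is vacant, sum
over $x$, and translate $u$ to the origin. Conditioning on $C(0)$ then
gives
\[
 \chi'\ge\Omega\,\E\big[|C(0)|\,|C(v)|;\,0\nconn v\big]
 =\Omega\,\E\big[|C(0)|\,\chi_{C(0)}\big].
\]
Here $\chi_S$ is the expected size of the cluster of $v$ after the vertices
of $S$ are deleted, with $\chi_S=0$ if $v\in S$. A vertex lost in this
deletion is joined to $v$ by a path through some $z\in S$, so BK gives
$\chi_S\ge\chi-\chi\sum_{z\in S}\tau(v-z)$. By \eqref{bk2} with $\ell=0$,
\[
 \E\big[|C(0)|\,\chi_{C(0)}\big]
 \ge\chi^2-\chi\sum_z\tau(v-z)\,\E\big[|C(0)|;0\conn z\big]
 \ge(1-\nabla)\chi^2.\qedhere
\]
\end{proof}

The second lemma improves the trivial bound $T_{j+1}\le\chi T_j$ by a
constant factor when $\chi$ is large and $p$ is small. The idea of
comparing level sets of a characteristic function through their sums is
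familiar from the work of Hal\'asz \cite{Hal}.

\begin{lemma}\label{lem-gain}
Let $\rho=\chi^{-1}+2p$. For $j\ge1$, we have
$T_{j+1}\le(\frac78+2^{j+1}\rho)\,\chi T_j$.
\end{lemma}

\begin{proof}
Let $\phi=\hat\tau/\chi$, which takes values in $[0,1]$. Consider the
subsets
\[
 A=\{\phi\ge\tfrac78\},\qquad B=\{\phi\ge\tfrac12\},\qquad H=\{0,\pi\}^n
\]
of the torus. Since $\phi(k)$ is an average of $\cos(k\cdot x)$, and
$1-\cos(s\pm t)\le2(1-\cos s)+2(1-\cos t)$, we have $A+A\subset B$ and
$A-A\subset B$.

No vertex has more than two neighbours in $2\Z^n$. So \eqref{bk1} with
$\ell=1$ gives $\sum_{x\in2\Z^n}\tau(x)\le1+2p\chi=\rho\chi$, and therefore
\[
 \#(B\cap H)\le2\sum_{k\in H}\phi(k)
 =\frac{2^{n+1}}{\chi}\sum_{x\in2\Z^n}\tau(x)\le2^{n+1}\rho .
\]
The map $k\mapsto2k$ sends $A$ into $B$, and locally it multiplies volume
by $2^n$. Two points of $A$ with the same image differ by an element of
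$B\cap H$, so the map is at most $2^{n+1}\rho$-to-one on $A$. With the
volume of the torus normalised to $1$, it follows that
\[
 \vol(A)\le2\rho\vol(B)\le2^{j+1}\rho\int\phi^j .
\]
The lemma now follows from
$\int\phi^{j+1}\le\frac78\int\phi^j+\vol(A)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-T} for $\Z^n$]
Let $p_*<p_c$ and $p_*\le2/\Omega$. Suppose for the moment that
$\nabla\le0.02$ on $[0,p_*]$. On this interval we may use $\chi$ as the
variable in place of $p$, and Lemma~\ref{lem-diff} gives
\begin{equation}\label{ode}
 \frac{dT_j}{d\chi}\le\frac j{0.98}\,\frac{T_{j+1}}{\chi^2},
 \qquad T_j=1\text{ at }\chi=1 .
\end{equation}

We begin with $j=50$. While $\chi\le2^{60}$ we have
$T_{50}\le\chi^{50}\le2^{300}\chi^{45}$. For $\chi\ge2^{60}$ and large $n$
we have $\rho\le2^{-59}$, so Lemma~\ref{lem-gain} gives
$T_{51}\le0.88\,\chi T_{50}$. Then \eqref{ode} gives
$dT_{50}/d\chi\le45\,T_{50}/\chi$, and $T_{50}/\chi^{45}$ is
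non-increasing. Hence $T_{50}\le2^{300}\chi^{45}$ on the whole interval.

Next we lower $j$ one step at a time. If
$T_{j+1}\le C_{j+1}\chi^{j+1-9/2}$, then \eqref{ode} gives
\[
 T_j\le1+2jC_{j+1}\int_1^\chi s^{\,j-11/2}\,ds .
\]
For $j=49,48,\dots,5$, this yields $T_j\le C_j\chi^{j-9/2}$ with absolute
constants $C_j$. For $j=4$ the integral is at most $2$, so $T_4\le K$ on
$[0,p_*]$, with $K$ absolute.

It remains to remove the assumption on $\nabla$. By H\"older's inequality
and \eqref{rw}, the bound just proved implies that, for large $n$,
\[
 \nabla=\int\hat D\hat\tau^3\le(2/n)^{1/2}K^{3/4}\le0.01
 \quad\text{on }[0,p_*].
\]
As $\nabla$ is continuous and vanishes at $p=0$, there can be no first
$p_*$ at which it reaches $0.02$. So the assumption holds for every $p_*$.
\end{proof}

\subsection{Growth of $\chi$ on the cube}

We prove Proposition~\ref{prop-cube}. From \eqref{exp} at $p=p_0$, which
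used only Propositions~\ref{prop-L} and~\ref{prop-T}, we know that
$1/(2n)\le p_0\le2/n$. Put $V=2^n$ and $N=4V/2^m$. Choose $N$ uniform
random vertices, independently of each other and of the bonds, and let $W$
be the union of their clusters. Let $M(p)=\P_p(0\in W)=\E_p|W|/V$ and
$p_1=(1+\eps)p_0$. We show that $W$ is large at $p_1$, and then that a
further increase of $p$ joins up a third of it.

\medskip\noindent{\em Step 1: $M(p_1)\ge\eps/4$.}
We follow Duminil-Copin and Tassion \cite{DT}, with the random vertices in
the role of the ghost field of \cite{AB}. For $S\ni0$, let $\tau_S(u)$ be
the probability that $0$ is joined to $u$ by an occupied path inside $S$.
Cutting a path at its first exit from $S$ and using BK, we get
\[
 \chi\le\sum_{u\in S}\tau_S(u)
 +p\chi\sum_{(u,w):\,u\in S,\,w\notin S}\tau_S(u),
\]
where $(u,w)$ denotes a directed bond. The event $\{W^c=S\}$ is independent
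of the bonds inside $S$, and it forces the bonds leaving $S$ to be vacant.
So $\P(W^c=S)\tau_S(u)=\P(W^c=S,\,0\conn u)$. We multiply the last display
by $\P(W^c=S)$ and sum over $S\ni0$, to obtain
\[
 (1-M)\chi\le\E\big[|C(0)|;0\notin W\big]
 +p\chi\sum_{(u,w)}\P(0\conn u,\ u\notin W,\ w\in W).
\]
The last sum is the expected number of vacant pivotal bonds for
$\{0\in W\}$, which is $(1-p)M'$ by Russo's formula. For $p\ge p_0$, the
first term on the right is at most
$\max_{s\ge0}se^{-sN/V}\le V/N\le\chi/4$. Hence $pM'\ge\frac34-M$ for
$p\ge p_0$. If $M(p_1)\le\frac14$, it follows that $M'\ge1/(4p_0)$ on
$[p_0,p_1]$. So $M(p_1)\ge\eps/4$ in either case.

\medskip\noindent{\em Step 2: sprinkling.}
This is the argument of \cite{AKS}, which is applied near the critical
value in \cite{BCHSS3}. Take the configuration and the set $W$ at $p_1$,
and condition on them. Then add each bond independently with probability
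$\eps p_0\ge n^{-5}$. The resulting configuration is percolation with
parameter at most $(1+2\eps)p_0$. We claim that if $|W|\ge\eps V/8$, then
with conditional probability at least $\frac12$ some new cluster has at
least $|W|/3$ vertices.

If there is no such cluster, then by grouping the new clusters we can split
$W$ into sets $X$ and $Y$, each a union of old clusters, with
$|X|,|Y|\ge|W|/3\ge n^{-4}V$ and with no path of added bonds from $X$ to
$Y$. As $W$ consists of at most $N$ old clusters, there are at most $2^N$
candidates for $(X,Y)$. Fix one, and let $\ell=\lceil n^{2/3}\rceil$.

Apply (b) to the graph distance $f$ from $X$. Since $f=0$ on $X$, we have
$n^{-4}\le e^{-2\bar f^2/n}$, so $\bar f\le\ell/2$. Thus $f>\ell$ on at
most $e^{-\ell^2/(2n)}V\le\frac12n^{-4}V$ vertices, and at least
$\frac12n^{-4}V$ vertices of $Y$ lie within distance $\ell$ of $X$. Among
these we can greedily choose at least $\frac12n^{-4}(n+1)^{-2\ell}V$ whose
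mutual distances exceed $2\ell$. Shortest paths from the chosen vertices to
$X$ are disjoint, and each consists of added bonds with probability at
least $n^{-5\ell}$. Since $\ell\log n=o(n)$, the probability that none of
them does is at most
\[
 \exp\big(-\tfrac12n^{-4-5\ell}(n+1)^{-2\ell}V\big)\le e^{-2N}.
\]
The claim follows, because $2^Ne^{-2N}\le\frac12$.

By Step 1, $\E[|W|;|W|\ge\eps V/8]\ge\eps V/8$. Summing over the new
clusters $C$, and using the claim and Cauchy--Schwarz, we conclude that
\[
 V\chi((1+2\eps)p_0)\ge\E\sum_C|C|^2
 \ge\frac1{18}\,\E\big[|W|^2;|W|\ge\eps V/8\big]
 \ge\frac{\eps^2V^2}{1152}.
\]
This proves the proposition.\qed

\section{Conclusions}

The three coefficients in Theorem~\ref{thm} have a simple origin. The tree
threshold $1/(\Omega-1)$ contributes $1$ to each of them, and the squares
of $\G$ add $2+\frac12$ to the third, through the two occurrences of $L$ in
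\eqref{id}. The rest of the proof controls the error.

Letting $p\uparrow p_c$ in Proposition~\ref{prop-T} gives
$T_3\le T_4\le K$ at $p_c(\Z^n)$. So Lemmas~\ref{lem-diff}
and~\ref{lem-gain} also give a short proof of the triangle condition for
nearest-neighbour percolation in sufficiently high dimensions, first proved
in \cite{HS90}. The dimension our argument requires is enormous, and we do
not recover the infrared bound.

Since \eqref{id} is exact, finer estimates of $L$ would give further
coefficients. We have not pursued this, nor the existence of an expansion
to all orders, which is proved with the lace expansion in \cite{HS05}.

\end{document}
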